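\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\NI}{\mathsf{NI}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\BW}{\mathsf{BW}}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\diag}{diag}

\title[A short proof of the watermelon limit for FK clusters]{A short proof of
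entropic repulsion and of the watermelon limit for non-intersecting subcritical
FK clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $r$ long clusters of planar subcritical FK-percolation with $q\ge1$,
conditioned to be disjoint. D'Alimonte determined the probability of this event up
to constants and identified the diffusive limit as the Brownian watermelon. We give
a short proof of both results. The disjoint clusters are coupled inside $r$
independent ones, which yields the sharp upper bound and entropic repulsion
together. The one random walk estimate that is needed is proved directly from the
Vandermonde martingale. The limit theorem holds for all endpoints of size
$o(\sqrt n)$, with the clusters labelled in the order in which they cross the
strip. We show that this labelling cannot be omitted.
\end{abstract}

\maketitle
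\tableofcontents

\section{Introduction}

A long interface of a planar lattice model looks like a Brownian bridge on the
diffusive scale. For the Ising model this was first understood at very low
temperature \cite{Gal72,Hig79}. Ornstein--Zernike theory removed that restriction
\cite{GI05,CIV08}. It represents a long subcritical cluster of FK-percolation as a
concatenation of small pieces, which can be taken independent \cite{OV18}.

This representation does not apply directly to an interface that interacts with
something else. The interaction may be attractive, and one has to show that entropy
prevents pinning. Ioffe, Ott, Velenik and Wachtel \cite{IOVW20} did so for an
interface above a wall. D'Alimonte \cite{DA24} treated $r$ mutually avoiding FK
clusters, obtaining the prefactor $n^{-r^2/2}$ and convergence to the Brownian
watermelon. Pairs of avoiding paths had appeared earlier in Bernoulli percolation
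\cite{CIL10} and in the Ising model \cite{OV19}. More recently, Dober, Glazman and
Ott \cite{DGO26} found the watermelon with two bridges at the discontinuous
transition of the Potts model.

The proof in \cite{DA24} uses Ornstein--Zernike theory with boundary conditions, a
non-confinement estimate, and a comparison of the top-most paths of the clusters
with independent paths. It also adapts the local limit theorems and invariance
principles for walks in cones \cite{DW10,DW15,DuW20} to random time steps. The
proof below needs none of these. Besides classical facts, its only input is the
Ornstein--Zernike theorem for one cluster in the full plane.

\subsection{The random-cluster model and the Brownian watermelon}

The random-cluster measure on a finite graph gives a configuration a weight
$p/(1-p)$ per open edge and $q$ per cluster. We fix $q\ge1$ and $0<p<p_c(q)$, and
write $\phi$ for the unique infinite-volume measure on $\Z^2$. Clusters are
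regarded as subgraphs of $\Z^2$, and $\cC_z$ is the cluster of $z$. The inverse
correlation length is
\[
 \tau=-\lim_{n\to\infty}\tfrac1n\log\phi[0\leftrightarrow(n,0)]>0 .
\]

Fix $r\ge1$, and set
\[
 W=\{z\in\R^r:z_1<\dots<z_r\},\qquad \Delta(z)=\prod_{i<j}(z_j-z_i),\qquad
 d=\tfrac{r(r-1)}2 .
\]
For $a,b\in W$, let $Q_{a,b}$ be the law of $r$ independent standard Brownian
bridges from $a$ to $b$ on $[0,1]$, conditioned to stay in $W$. The
\emph{Brownian watermelon} $\BW$ is the weak limit of $Q_{a,b}$ as $a,b\to0$; see
Lemma~\ref{lem:brownian}.

\medskip\noindent\textbf{Notation.}
We write $|\cdot|$ for the supremum norm and $\gap(z)=\min_{i\ne j}|z_i-z_j|$.
Distances in $\Z^2$ are graph distances. The vertex $(t,h)$ lies in \emph{column}
$t$ at \emph{height} $h$. Constants $c,C>0$ depend only on $p,q,r$, unless a
subscript says otherwise. To \emph{rescale} a path of duration $m$ is to divide
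time by $m$ and space by $\sqrt m$. Paths converge in the uniform topology. Since
$\BW$ is continuous and vanishes at $0$ and $1$, convergence to a multiple of
$\BW$ is unaffected by attaching to either end a path of duration $o(m)$ and
height $o(\sqrt m)$.

\subsection{Statement of the results}

Throughout, $x=x(n)$ and $y=y(n)$ are sequences in $W\cap\Z^r$ with
$|x|,|y|=o(\sqrt n)$. Write $\cC_i=\cC_{(0,x_i)}$, and define
\[
 \Con=\{(n,y_i)\in\cC_i\text{ for all }i\},\qquad
 \NI=\{\cC_1,\dots,\cC_r\text{ are pairwise disjoint}\}.
\]

\begin{theorem}\label{thm:estimate}
There are constants $C_-,C_+>0$, depending only on $p,q,r$, such that for $n$
large enough,
\[
 C_-\,\Delta(x)\Delta(y)\,n^{-r^2/2}e^{-\tau rn}\le\phi[\Con,\NI]\le
 C_+\,\Delta(x)\Delta(y)\,n^{-r^2/2}e^{-\tau rn}.
\]
\end{theorem}

In \cite{DA24} these bounds are written with a non-explicit function $V$ in place
of $\Delta$. The two forms are equivalent, by Remark~\ref{rem:V}.

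On $\Con$, let $\Gamma_i^+(t)$ and $\Gamma_i^-(t)$ be the largest and smallest
heights of $\cC_i$ in column $t\in\{0,\dots,n\}$, interpolated linearly. On
$\Con\cap\NI$, let $\pi$ be the permutation for which
$\Gamma^+_{\pi(1)}<\dots<\Gamma^+_{\pi(r)}$ in column $\lfloor n/2\rfloor$.

\begin{theorem}\label{thm:limit}
There is $\sigma=\sigma(p,q)>0$ such that, under $\phi[\,\cdot\mid\Con,\NI]$,
\[
 \Big(\tfrac1{\sqrt n}\big(\Gamma^+_{\pi(1)}(nt),\dots,\Gamma^+_{\pi(r)}(nt)\big)
 \Big)_{0\le t\le1}\xrightarrow[n\to\infty]{(d)}\sigma\BW .
\]
The event $\{\pi=\mathrm{id}\}$ has conditional probability bounded away from
zero, and the convergence persists after conditioning on it. Moreover, for $n$
large enough,
\begin{equation}\label{eq:width}
 \phi\big[\max_i\|\Gamma_i^+-\Gamma_i^-\|_\infty>C\log n\bigm|\Con,\NI\big]
 \le n^{-2}.
\end{equation}
In particular, $\|\Gamma_i^+-\Gamma_i^-\|_\infty/\sqrt n\to0$ almost surely, in
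any coupling of these measures.
\end{theorem}

\begin{remark}
The arXiv version of \cite{DA24} states the convergence for fixed $x,y$ and
without $\pi$. For $r\ge2$ the permutation is necessary. In the full plane,
$\cC_1$ can go around the endpoints of the other clusters at a constant cost and
then cross the strip above them; see Remark~\ref{rem:winding}. This relabelling is
the only correction we make to the statement.
\end{remark}

For $r=1$ both theorems are classical \cite{CIV08} and follow from
Section~\ref{sec:oz}. We assume $r\ge2$ from now on.

\subsection{Background on the model}

We use the FKG inequality, the spatial Markov property, the comparison of boundary
conditions and finite energy \cite{Gri06}. In particular, an edge is closed with
probability at least $1-p$, whatever the state of the other edges. We also use
\begin{equation}\label{eq:decay}
 \phi^1_{\Lambda_k}[0\leftrightarrow\partial\Lambda_k]\le Ce^{-ck},\qquad
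 \phi[0\leftrightarrow z]\le e^{-\tau|z|},
\end{equation}
where $\phi^1_{\Lambda_k}$ is the wired measure on $[-k,k]^2$. The first bound is
proved in \cite{DRT19}. The second follows from subadditivity and lattice
symmetry, since FKG gives
$\phi[0\leftrightarrow(t,h)]^2\le\phi[0\leftrightarrow(2t,0)]$.

\subsection{Outline of the proof}

If the clusters are revealed one after another, each is dominated by an
independent copy. On $\Con\cap\NI$ the $r$ copies may intersect, but they contain
disjoint crossings, and these pass through every renewal point. So the random
walks attached to the copies stay \emph{ordered}. Conversely, by FKG,
$\Con\cap\NI$ is at least as likely as the event that independent clusters stay
\emph{separated}.

Proposition~\ref{prop:bridge} estimates both events. They have comparable
probabilities, which gives Theorem~\ref{thm:estimate}. Their probabilities are
asymptotically equal once the walks are far apart, which gives entropic repulsion.
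After that, the density of the true law with respect to the product law depends
essentially on the two ends of the clusters only. Conditioning on these ends gives
Theorem~\ref{thm:limit}.

Several ingredients come from earlier work. The FKG lower bound and the plan of
proving repulsion before using mixing are as in \cite{DA24}. That paper also
reveals the clusters successively, but forgets their disjointness and obtains only
the bound $e^{-\tau rn}$ in this way. The inheritance of renewal points under a
monotone coupling is used in \cite[Lemma~2.2]{IOVW20}. Two-sided comparison with
independent systems, and synchronized walks, appear in \cite{OV19}. Running the
Vandermonde martingale until the walk is deep inside $W$ is the method of Denisov
and Wachtel \cite{DW10}; see also \cite{EK08}, and \cite{DFZ25} for uniform
exit-time estimates when the coordinates are independent.

\subsection{Organization}

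Section~\ref{sec:oz} recalls the theory for one cluster.
Section~\ref{sec:product} treats the product measure and states the random walk
estimate. Section~\ref{sec:fk} proves the two theorems. The random walk estimate
is proved in Section~\ref{sec:walk}, which involves no percolation.

\section{Ornstein--Zernike theory for one long cluster}\label{sec:oz}

Let $\cY=\{(t,h)\in\Z^2:|h|\le t\}$. A \emph{piece} is a finite connected subgraph
$\gamma$ of $\Z^2$ with two marked vertices, $0$ and its \emph{displacement}
$(\theta,\zeta)$. It is a \emph{left piece} if $\gamma\subset(\theta,\zeta)-\cY$,
a \emph{right piece} if $\gamma\subset\cY$, and a \emph{middle piece} if it is both
and $\theta\ge1$.

A \emph{chain} from $z$ to $z'$ is a sequence
$(\gamma_L,\gamma_1,\dots,\gamma_k,\gamma_R)$ of a left piece, $k\ge0$ middle
pieces and a right piece, whose displacements add up to $z'-z$. Its \emph{graph}
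$K$ is obtained by placing the pieces end to end, starting from $z$. The $k+1$
points where consecutive pieces meet are its \emph{junctions}. For every junction
$(t_0,h_0)$,
\begin{equation}\label{eq:cone}
 K\subset\{(t,h):|h-h_0|\le|t-t_0|\}.
\end{equation}

\begin{theorem}[\cite{CIV08,OV18}]\label{thm:oz}
There are non-zero finite measures $\rho_L,\rho_R$ on left and right pieces, and a
probability measure $\mathbf p$ on middle pieces, with the following properties.
\begin{enumerate}
\item[(a)] Give each chain from $0$ to $(n,z)$ the weight
$\rho_L(\gamma_L)\rho_R(\gamma_R)\prod_j\mathbf p(\gamma_j)$. If $|z|\le cn$, the
resulting measure on graphs is within $Ce^{-cn}$, in total variation, of
$e^{\tau n}\phi[\cC_0\in\cdot\,,\,0\leftrightarrow(n,z)]$.
\item[(b)] Under each of the three measures, $\theta$ has exponential tails.
\item[(c)] Under $\mathbf p$, the displacement $(\theta,\zeta)$ has the same law
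as $(\theta,-\zeta)$, and its support generates $\Z^2$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are stated in this form in \cite[Theorem~2.1]{IOVW20}. Part (c)
records the symmetry and aperiodicity of the walk constructed in \cite{OV18}.

Let $G(n,z)$ be the total weight of the sequences of middle pieces with
displacement $(n,z)$. Put $\mu=\mathbf p[\theta]$ and
$\sigma^2=\mathbf p[\zeta^2]/\mu$, and let $g$ be the standard Gaussian density.
We recall two standard consequences of (b) and (c).

\begin{corollary}\label{cor:one}
As $n\to\infty$,
\begin{equation}\label{eq:llt}
 \sup_{z\in\Z}\Big|\mu\sigma\sqrt n\,G(n,z)-g\big(\tfrac z{\sigma\sqrt n}\big)
 \Big|\to0 .
\end{equation}
If $z/\sqrt n\to w$, then under the normalized weights the rescaled polygonal line
through the junctions converges to $\sigma B_t+tw$, where $B$ is a standard
Brownian bridge.
\end{corollary}

\begin{proof}
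We have
$\sum_{n,z}s^ne^{i\lambda z}G(n,z)=(1-\mathbf p[s^\theta e^{i\lambda\zeta}])^{-1}$.
For $|s|\le1$ and $|\lambda|\le\pi$, the denominator vanishes only at $(1,0)$. For
small $\lambda$ it has a simple zero
$s(\lambda)=1+\sigma^2\lambda^2/2+O(|\lambda|^3)$. So the Fourier transform of
$G(n,\cdot)$ is $(\mu^{-1}+O(|\lambda|))s(\lambda)^{-n}+O(e^{-cn})$ near $0$, and
$O(e^{-cn})$ elsewhere. Inversion gives \eqref{eq:llt}.

Fix $t<1$, and let $(T,Z)$ be the first junction beyond column $tn$. Up to this
junction, the normalized weights have density $G(n-T,z-Z)/G(n,z)$ with respect to
independent pieces. Outside an event of exponentially small probability,
\eqref{eq:llt} shows that this density is bounded and converges to that of the
Brownian bridge. Donsker's theorem gives convergence on $[0,t]$, and time reversal
gives tightness near $1$.
\end{proof}

\section{Non-intersection under the product measure}\label{sec:product}

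A \emph{system} is a family of $r$ chains, the $i$-th going from $(0,x_i)$ to
$(n,y_i)$. Its graphs are $K_1,\dots,K_r$, and its weight $\Pi$ is the product of
the $r$ weights. Under $\phi^{\otimes r}$, let $\cC_i$ be the cluster of $(0,x_i)$
in the $i$-th configuration. Theorem~\ref{thm:oz} gives
\begin{equation}\label{eq:tv}
 \big\|e^{\tau rn}\phi^{\otimes r}[(\cC_i)\in\cdot\,,\Con]-\Pi[(K_i)\in\cdot\,]
 \big\|_{\mathrm{TV}}\le Ce^{-cn}.
\end{equation}

\subsection{Synchronization}

A \emph{cut} is a column in which all $r$ chains have a junction. The cuts
$T_0<\dots<T_N$ split a system into a left block, $N$ middle blocks and a right
block. Let $Z_k\in\Z^r$ be the vector of heights of the junctions in column $T_k$.
The \emph{skeleton} is the polygonal line through the points $(T_k,Z_k)$. Each
block has a length $\theta$ and a vertical displacement $X\in\Z^r$, with
$|X|\le\theta$. We write $\theta_k=T_k-T_{k-1}$.

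The weight of a system is the product of the weights of its blocks. Denote by
$\lambda_L$, $\bP$ and $\lambda_R$ the weights of left, middle and right blocks.

\begin{lemma}\label{lem:blocks}
The measures $\lambda_L,\lambda_R$ are finite, $\bP$ is a probability measure, and
$\theta$ has exponential tails under all three. The systems without a cut have
total weight at most $Ce^{-cn}$. Under $\bP$, the vector $X$ is exchangeable and
centred. For some $\zeta>0$ and every $1\le i<r$, it takes with positive
probability the value $(-\zeta,\dots,-\zeta,\zeta,\dots,\zeta)$ with $i$ minus
signs.
\end{lemma}

\begin{proof}
Run $r$ independent infinite chains. Let $s_i(t)$ be the horizontal distance from
column $t$ to the first junction of chain $i$ at or after $t$. Then $s(t)$ is a
Markov chain, and the cuts are its visits to $0$. It can reach $0$ from every
state, because $\theta$ is aperiodic under $\mathbf p$. For small $c$, the
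function $U(s)=\sum_ie^{cs_i}$ satisfies
\[
 \mathbb E[U(s(t+1))\mid s(t)]\le e^{-c}U(s(t))+C .
\]
By the Foster--Lyapunov criterion \cite[Chapter~15]{MT09}, the time until the next
cut has an exponential moment bounded by $CU(s(0))$. Integrating over the first
pieces gives the claims on $\lambda_L$ and $\bP$. Reading from right to left gives
those on $\lambda_R$. In a system without a cut, either a right piece is longer
than $n/2$ or the infinite chains have no cut before $n/2$. Both events have
weight at most $Ce^{-cn}$.

The claims on $X$ follow from Theorem~\ref{thm:oz}(c). For the last one, take a
point $(\theta,\zeta)$ of the support with $\zeta>0$, and let each chain use a
single piece of displacement $(\theta,\pm\zeta)$.
\end{proof}

We discard the systems without a cut, which does not affect \eqref{eq:tv}. A
system is determined by its left block, its right block and any infinite
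continuation of its sequence of middle blocks. Hence $\Pi$ is dominated by
$\lambda_L\otimes\lambda_R\otimes\bP^{\otimes\mathbb N}$. As $N\le n$,
\begin{equation}\label{eq:long}
 \Pi[\text{some block is longer than }h]\le Cne^{-ch}.
\end{equation}

Let $\bP_u$ be the law of the walk $(T_k,Z_k)$ made of independent middle blocks
and started from $(0,u)$. Let $\nu(L)=\min\{k\ge0:\gap(Z_k)\ge L\}$. By the
Berry--Esseen theorem, $\bP_u[\gap(Z_k)<L]\le CL/\sqrt k$ for all $u$ and
$L\ge1$. This is at most $1/2$ when $k$ is a large multiple of $L^2$, so the
Markov property gives
\begin{equation}\label{eq:spread}
 \bP_u[\nu(L)>tL^2]\le Ce^{-ct}\qquad(u\in\Z^r,\ L\ge1,\ t\ge0).
\end{equation}

\subsection{Ordered and separated bridges}

\begin{definition}
A sequence of middle blocks is \emph{ordered} (event $\Ord$) if all the $Z_k$ have
distinct coordinates, arranged in the same order. For $\ell\ge0$, block $k$ is
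\emph{$\ell$-separated} if
\[
 \min\{\gap(Z_{k-1}),\gap(Z_k)\}>\ell+2\theta_k .
\]
The event $\Sep_\ell$ is that every block of the sequence is $\ell$-separated.
\end{definition}

A separated block preserves the order, so $\Sep_\ell\subset\Ord$. Call
$(C_1,\dots,C_r)$ a \emph{crossing family} if the $C_i$ are pairwise disjoint
finite connected subgraphs of $\Z^2$ and $C_i$ contains $(0,x_i)$ and $(n,y_i)$.
Thus $\Con\cap\NI$ says that $(\cC_i)$ is a crossing family.

\begin{lemma}\label{lem:geometry}
\begin{enumerate}
\item[(a)] If there is a crossing family with $C_i\subset K_i$ for all $i$, then
$\Ord$ holds.
\item[(b)] If block $k$ is $\ell$-separated, every vertex of $K_i$ in the columns
$[T_{k-1},T_k]$ is at distance more than $\ell$ from $K_j$, for all $j\ne i$. In
these columns the graphs are stacked in the order of $Z_{k-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:cone}, $K_i$ meets column $T_k$ only at $(T_k,Z_k^i)$. So $C_i$
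contains this point, and a self-avoiding path in $C_i$ between two consecutive
such points stays between the two columns. Disjoint crossings of a strip have the
same order on both sides.

(b) Let $(t,h)\in K_i$ with $T_{k-1}\le t\le T_k$, and let $(t',h')\in K_j$. By
\eqref{eq:cone}, $|h-Z^i_{k-1}|\le\theta_k$ and
$|h'-Z^j_{k-1}|\le\theta_k+|t-t'|$. Hence
$|h-h'|+|t-t'|\ge\gap(Z_{k-1})-2\theta_k>\ell$. The same two inequalities with
$t'=t$ give the order.
\end{proof}

Let $\bP^n_{u,v}$ be the product weight on sequences of middle blocks leading from
$(0,u)$ to $(n,v)$. It is not normalized: its total mass is
$\prod_iG(n,v_i-u_i)$. Write $\mathbf Z$ for the rescaled skeleton. The next
statement is proved in Section~\ref{sec:walk}.

\begin{proposition}\label{prop:bridge}
There is $c_*>0$ with the following property. Let $u,v\in W\cap\Z^r$, $\ell\ge0$
and $L\ge1$ depend on $n$, with $|u|,|v|=o(\sqrt n)$ and
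$\ell\le L\le\min\{\gap(u),\gap(v)\}$. Let $A=\Sep_\ell$, or let $A=\Ord$ and
$\ell=0$. Put $\eps=(\ell+\sqrt L)/L$. Then for every bounded continuous $f$,
\[
 \bP^n_{u,v}[f(\mathbf Z);A]=c_*\,\Delta(u)\Delta(v)\,n^{-r^2/2}
 \Big(\mathbb E[f(\sigma\BW)]+O(\eps\|f\|_\infty)+o(1)\Big),
\]
where the constant in $O(\cdot)$ depends only on $p,q,r$.
\end{proposition}

The sequences are arbitrary, so the estimate is uniform over all $u,v$ bounded by
a given $o(\sqrt n)$. By exchangeability it applies, after sorting, whenever the
coordinates of $u$ and $v$ are in the same order. Take $f=1$ and $\ell=0$. With
$L=1$, and then with $L$ equal to a large constant $L_0$, we get for large $n$
\begin{align}
 \bP^n_{u,v}[\Ord]&\le C\,|\Delta(u)\Delta(v)|\,n^{-r^2/2},\label{eq:up}\\
 \bP^n_{u,v}[\Sep_0]&\ge c\,\Delta(u)\Delta(v)\,n^{-r^2/2}
 \quad\text{if $u,v\in W$ have gap at least $L_0$.}\label{eq:low}
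\end{align}

\begin{remark}\label{rem:V}
The function $V$ of \cite{DA24} is defined by
$\bP^n_{u,v}[\Ord]\sim C\,V(u)V(v)n^{-r^2/2}$. Now
$\bP^n_{u,v}[\Ord]\ge c\,\Delta(u)\Delta(v)n^{-r^2/2}$ holds for all
$u,v\in W\cap\Z^r$. Indeed, each block described at the end of
Lemma~\ref{lem:blocks} widens one spacing and leaves the others unchanged. A
bounded number of them at the start, and of their reflections at the end, reduces
the claim to \eqref{eq:low}. Together with \eqref{eq:up}, this shows that
$c\Delta\le V\le C\Delta$ on $W\cap\Z^r$.
\end{remark}

\subsection{Edge repulsion}

Let $L=n^\beta$, with $0<\beta\le1/10$ fixed. The \emph{left end} of a system is
its part up to the first cut with $T_k\ge L$ and $\gap(Z_k)\ge L$. The
\emph{right end} is its part from the last cut with $T_k\le n-L$ and
$\gap(Z_k)\ge L$. The blocks in between form the \emph{bulk}. A system is
\emph{$L$-regular} if all its blocks have length at most $\sqrt L$, both ends
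exist and have length at most $L^4$, and all the $K_i$ lie in the columns
$[-L,n+L]$.

\begin{lemma}\label{lem:ends}
\begin{enumerate}
\item[(a)] For large $n$, the systems that are not $L$-regular have weight at most
$e^{-c\sqrt L}$.
\item[(b)] Fix two ends of length at most $L^4$ whose inner heights $u,v$ are in
the same order. Given these ends, the bulk has weight $\bP^m_{u,v}$ with
$m\ge n-2L^4$. Uniformly in the ends,
\[
 \bP^m_{u,v}[\Sep_{\sqrt L}]=(1-o(1))\,\bP^m_{u,v}[\Ord]>0 .
\]
Conditionally on any event between $\Sep_{\sqrt L}$ and $\Ord$, the sorted and
rescaled skeleton of the bulk converges to $\sigma\BW$, uniformly in the ends.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first condition is handled by \eqref{eq:long}. Apply \eqref{eq:spread}
after $\lceil L\rceil$ middle blocks. Up to weight $Ce^{-cL}$, each end has at
most $\lceil L\rceil+L^3$ middle blocks, so the first condition implies the
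second. By \eqref{eq:tv} and \eqref{eq:decay}, the systems in which $K_i$ reaches
column $-\lceil L\rceil$ have weight at most
\[
 e^{\tau n}\sum_{h\in\Z}\phi[(-\lceil L\rceil,h)\leftrightarrow(n,y_i)]+Ce^{-cn}
 \le Cne^{-\tau L}+Ce^{-cn}.
\]
The right side is symmetric.

(b) The ends are defined by stopping rules, read from the left and from the right.
So any sequence of middle blocks with the correct displacement can be inserted
between them. We have $|u|,|v|\le|x|+|y|+L^4=o(\sqrt n)$.
Proposition~\ref{prop:bridge} applies to both events with $\eps\le2L^{-1/2}\to0$.
\end{proof}

\section{Watermelon asymptotics under the random-cluster measure}\label{sec:fk}

\subsection{Comparison with the product measure}

\begin{lemma}[Domination]\label{lem:domination}
One can couple $\omega\sim\phi$ with independent
$\omega_1,\dots,\omega_r\sim\phi$ so that, on $\NI$, we have
$\cC_i(\omega)\subset\cC_i(\omega_i)$ for every $i$.
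\end{lemma}

\begin{proof}
Suppose that $\cC_j(\omega)$ and $\omega_j$ have been constructed for $j<i$. Let
$F$ be the finite set of edges touching these clusters of $\omega$. Off $F$, the
conditional law of $\omega$ is $\phi[\,\cdot\mid F\text{ closed}]$, which is
dominated by $\phi$. Sample $\omega'\sim\phi[\,\cdot\mid F\text{ closed}]$ and
$\omega_i\sim\phi$ jointly, with $\omega'\le\omega_i$. If $(0,x_i)$ is not in an
earlier cluster, let $\cC_i(\omega)$ be its cluster in $\omega'$. Given the past,
$\omega_i$ has law $\phi$, so the $\omega_i$ are independent. After $r$ steps,
complete $\omega$ according to its conditional law.
\end{proof}

Combining this with \eqref{eq:tv}, we get, for every set $\mathcal B$ of crossing
families,
\begin{equation}\label{eq:dom}
 e^{\tau rn}\phi[(\cC_i)\in\mathcal B]\le
 \Pi\big[\exists\,(C_i)\in\mathcal B:\ C_i\subset K_i\text{ for all }i\big]
 +Ce^{-cn}.
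\end{equation}
By Lemma~\ref{lem:geometry}(a), the event on the right is contained in $\Ord$.

We also need the exact density with respect to the product measure. For a subgraph
$C$, let $\partial C$ be the set of edges that touch $C$ without belonging to it.
For finite sets of edges $F_1,\dots,F_r$, put
\[
 R(F_1,\dots,F_r)=
 \frac{\phi[F_1\cup\dots\cup F_r\text{ closed}]}{\prod_i\phi[F_i\text{ closed}]}.
\]

\begin{lemma}[Interaction]\label{lem:interaction}
\begin{enumerate}
\item[(a)] If $C_1,\dots,C_r$ are pairwise disjoint finite connected subgraphs,
then
\[
 \phi[\text{every }C_i\text{ is a cluster}]
 =R(\partial C_1,\dots,\partial C_r)\prod_i\phi[C_i\text{ is a cluster}].
\]
\item[(b)] $1\le R(F_1,\dots,F_r)\le(1-p)^{-\sum_i|F_i|}$.
\item[(c)] If an edge $e$ is at distance at least $\ell\ge1$ from
$\bigcup_{j\ne i}F_j$, adding $e$ to $F_i$ changes $\log R$ by at most
$Ce^{-c\ell}$.
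\end{enumerate}
\end{lemma}

\begin{proof}
Given that $\partial C_i$ is closed, the configuration on $C_i$ has the free
random-cluster law and is independent of the rest. This gives (a). Part (b)
follows from FKG and finite energy.

In (c), let $F'=\bigcup_{j\ne i}F_j$. We may assume that $\ell$ is large and that
$e\notin F_i$. Adding $e$ multiplies $R$ by
\[
 \frac{\phi[e\text{ closed}\mid F_i\cup F'\text{ closed}]}
 {\phi[e\text{ closed}\mid F_i\text{ closed}]} .
\]
Let $\Lambda$ be a box of radius $\lfloor\ell/3\rfloor$ around $e$; it misses
$F'$. Numerator and denominator are at least $1-p$. Both lie between the
probabilities that $e$ is closed in $\Lambda\setminus F_i$ with wired and with
free boundary conditions on $\partial\Lambda$. Explore the wired cluster of
$\partial\Lambda$ in an increasing coupling of these two measures. The two
configurations can be made to agree at $e$ unless this cluster touches $e$. By
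comparison with $\phi^1_\Lambda$ and \eqref{eq:decay}, that has probability at
most $Ce^{-c\ell}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:estimate}}

\subsubsection*{Upper bound}
By \eqref{eq:dom}, it suffices to show that
\begin{equation}\label{eq:ord}
 \Pi[\Ord]\le C\,\Delta(x)\Delta(y)\,n^{-r^2/2}.
\end{equation}
Fix the left and right blocks, of lengths $\theta_L$ and $\theta_R$. By
\eqref{eq:long} we may assume $\theta_L,\theta_R\le n^{1/4}$. Since $\gap(x)\ge1$
and $|Z_0-x|\le\theta_L$, we have $|\Delta(Z_0)|\le\Delta(x)(1+2\theta_L)^d$, and
likewise on the right. By \eqref{eq:up}, the ordered sequences of middle blocks
have weight at most
\[
 C\,\Delta(x)\Delta(y)\,(1+2\theta_L)^d(1+2\theta_R)^d\,n^{-r^2/2}.
\]
Integrating against $\lambda_L\otimes\lambda_R$ gives \eqref{eq:ord}.

\subsubsection*{Lower bound}
We first spread out the endpoints. Fix pieces $\gamma_L,\gamma_R$ of positive
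weight, and an integer $D$ bounding their diameters. Fix an integer
$L>\max\{L_0,2D\}$, and put
\[
 b=r+D+1,\qquad x_i'=x_i+iL,\qquad y_i'=y_i+iL .
\]
Consider the systems from the points $(b,x_i')$ to the points $(n-b,y'_i)$ in
which every chain begins with $\gamma_L$ and ends with $\gamma_R$, and all middle
blocks are $0$-separated. By \eqref{eq:low}, their weight is at least
$c\,\Delta(x)\Delta(y)n^{-r^2/2}$. Their graphs $K_i$ are pairwise disjoint, by
Lemma~\ref{lem:geometry}(b) and because $L>2D$. By \eqref{eq:tv} and
Lemma~\ref{lem:interaction}(a,b), the clusters of the points $(b,x_i')$ form such
a family with $\phi$-probability at least
$c\,\Delta(x)\Delta(y)n^{-r^2/2}e^{-\tau rn}$.

Let $P_i$ be the path that goes from $(0,x_i)$ horizontally to column $r+1-i$,
then up to height $x_i'$, then horizontally to $(b,x'_i)$. These paths are
disjoint, because the higher ones turn first. Also $P_i$ misses $K_j$ for
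$j\ne i$, since the part of $K_j$ in the columns up to $b$ is within distance $D$
of $(b,x_j')$. Define paths on the right symmetrically. Open all these paths, and
close every other edge touching them that belongs to no $K_i$. This changes a
deterministic set of boundedly many edges, and produces a configuration in
$\Con\cap\NI$. It has $\pi=\mathrm{id}$, by Lemma~\ref{lem:geometry}(b). By finite
energy,
\begin{equation}\label{eq:lowid}
 \phi[\Con,\NI,\pi=\mathrm{id}]\ge
 c\,\Delta(x)\Delta(y)\,n^{-r^2/2}e^{-\tau rn}.
\end{equation}
This proves Theorem~\ref{thm:estimate}.\qed

\begin{remark}\label{rem:winding}
The clusters just constructed lie in the columns $[0,n]$, and meet columns $0$ and
$n$ only at their endpoints. Let $x,y$ be fixed, and apply the construction to
$(x_2,\dots,x_r,x_r+1)$ and $(y_2,\dots,y_r,y_r+1)$. Then join $(0,x_1)$ to
$(0,x_r+1)$ through column $-1$, and $(n,y_1)$ to $(n,y_r+1)$ through column
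$n+1$. At a further constant cost, we obtain $\Con\cap\NI$ with $\cC_1$ on top.
Hence $\liminf_n\phi[\pi(r)=1\mid\Con,\NI]>0$. In view of
Theorem~\ref{thm:limit}, the rescaled vector $(\Gamma_1^+,\dots,\Gamma_r^+)$
therefore does not converge to $\sigma\BW$.
\end{remark}

\subsection{Global repulsion}

We use two scales, $L_1=n^{1/300}$ and $L_2=n^{1/10}$. Put $M=L_1^4$, and note
that $M^3=n^{1/25}=o(\sqrt{L_2})$. Let $\cG$ be the set of crossing families
$(C_i)$ such that, for every $i$:
\begin{enumerate}
\item[(G1)] $C_i$ has at most $n^3$ vertices, and at most $M^3$ of them lie
outside the columns $[M,n-M]$;
\item[(G2)] every vertex of $C_i$ in the columns $[M,n-M]$ is at distance more
than $\sqrt{L_1}$ from $\bigcup_{j\neq i}C_j$.
\end{enumerate}

\begin{proposition}[Entropic repulsion]\label{prop:repulsion}
$\phi[(\cC_i)\in\cG\mid\Con,\NI]\to1$ as $n\to\infty$.
\end{proposition}

\begin{proof}
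Suppose that a system is $L_1$-regular and that its bulk is
$\sqrt{L_1}$-separated. By \eqref{eq:cone}, each $K_i$ has $O(M^2)$ vertices
outside the columns $[M,n-M]$ and $O(n^2)$ vertices in all. The columns $[M,n-M]$
lie in the bulk, where Lemma~\ref{lem:geometry}(b) applies. So every crossing
family contained in $(K_i)$ belongs to $\cG$.

Now apply \eqref{eq:dom} to the crossing families outside $\cG$, and then
Lemma~\ref{lem:ends}:
\begin{align*}
 e^{\tau rn}\phi[\Con,\NI,(\cC_i)\notin\cG]
 &\le\Pi[\Ord,\ L_1\text{-regular, bulk not }\sqrt{L_1}\text{-separated}]
   +Ce^{-c\sqrt{L_1}}\\
 &\le o(1)\,\Pi[\Ord]+Ce^{-c\sqrt{L_1}} .
\end{align*}
By \eqref{eq:ord} and \eqref{eq:lowid}, this is
$o(e^{\tau rn}\phi[\Con,\NI])$.
\end{proof}

\subsection{Mixing and the proof of Theorem~\ref{thm:limit}}

\subsubsection*{Width}
By \eqref{eq:cone}, the vertical extent of $K_i$ in any column of $[0,n]$ is at
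most twice the length of the longest block. By \eqref{eq:dom}, \eqref{eq:long} and
\eqref{eq:lowid},
\[
 \phi\big[\max_i\|\Gamma_i^+-\Gamma_i^-\|_\infty>2h\bigm|\Con,\NI\big]
 \le Cn^{r^2/2}\big(ne^{-ch}+e^{-cn}\big).
\]
Taking for $h$ a large multiple of $\log n$ gives \eqref{eq:width}. The almost
sure statement follows from the Borel--Cantelli lemma.

\subsubsection*{Localizing the interaction}
For $(C_i)\in\cG$, let $F_i$ be the set of edges of $\partial C_i$ that touch no
vertex of $C_i$ in the columns $[M,n-M]$. Put $R_0=R(F_1,\dots,F_r)$. By (G1) and
Lemma~\ref{lem:interaction}(b), $R_0\le e^{CM^3}$. Add the remaining edges of the
sets $\partial C_i$ one at a time. There are at most $4rn^3$ of them. By (G2),
Lemma~\ref{lem:interaction}(c) applies to each with $\ell=\sqrt{L_1}-2$. Hence,
uniformly on $\cG$,
\[
 R(\partial C_1,\dots,\partial C_r)=(1+o(1))R_0 .
\]

Let $\widetilde\Pi$ be the probability measure on systems proportional to
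$R_0\mathbf 1_{\{(K_i)\in\cG\}}\Pi$. We compare it with the true law using
Proposition~\ref{prop:repulsion}, Lemma~\ref{lem:interaction}(a) and
\eqref{eq:tv}. The error in \eqref{eq:tv} is multiplied by at most $e^{CM^3}$,
while the total mass is at least $cn^{-r^2/2}$ by \eqref{eq:lowid}. So the law of
$(\cC_i)$ under $\phi[\,\cdot\mid\Con,\NI]$ is within $o(1)$, in total variation,
of the law of $(K_i)$ under $\widetilde\Pi$. In the same way,
Lemma~\ref{lem:ends}(a) gives
\[
 \widetilde\Pi[\text{not }L_2\text{-regular}]
 \le Cn^{r^2/2}e^{CM^3-c\sqrt{L_2}}\to0 .
\]

\subsubsection*{Conditioning on the ends}
Fix two ends at scale $L_2$, of length at most $L_2^4$, that have positive
$\widetilde\Pi$-probability. They determine $R_0$, because $L_2>M+1$. So under
$\widetilde\Pi$, the conditional law of the bulk is
$\bP^m_{u,v}[\,\cdot\mid(K_i)\in\cG]$. We claim that, as events for the bulk,
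\[
 \Sep_{\sqrt{L_2}}\subset\{(K_i)\in\cG\}\subset\Ord .
\]
The second inclusion is Lemma~\ref{lem:geometry}(a), which also shows that $u$ and
$v$ are in the same order. For the first, recall that some bulk completes the
given ends into a family of $\cG$. So disjointness and (G2) hold for pairs of
vertices that both lie in the ends. For all other pairs they follow from
Lemma~\ref{lem:geometry}(b). The second part of (G1) concerns only the ends, and
with \eqref{eq:cone} it implies the first part. This proves the claim.

By Lemma~\ref{lem:ends}(b), the sorted and rescaled skeleton of the bulk converges
to $\sigma\BW$, uniformly in the ends. The bulk is separated with probability
$1-o(1)$, and then $\pi$ is the permutation that sorts $u$. On $L_2$-regular
systems, \eqref{eq:cone} shows that the envelopes are within $2\sqrt{L_2}$ of the
skeleton in the bulk, and have height $o(\sqrt n)$ in the ends. Averaging over the
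ends gives the convergence in Theorem~\ref{thm:limit}.

Finally, $\{\pi=\mathrm{id}\}$ has conditional probability at least $c$, by
\eqref{eq:lowid} and the upper bound of Theorem~\ref{thm:estimate}. Up to
probability $o(1)$ it coincides with $\{u\in W\}$, which depends only on the ends.
Averaging over these ends alone gives the conditional statement.\qed

\section{Directed random bridges in the Weyl chamber}\label{sec:walk}

It remains to prove Proposition~\ref{prop:bridge}. We follow the walk from each
endpoint until its gap reaches $\delta\sqrt n$. Along the way, the expectation of
$\Delta$ on the surviving paths hardly changes. Between the two points reached in
this way, the ordinary invariance principle is enough.

\subsection{Brownian bridges}

By the Karlin--McGregor formula \cite{KM59}, independent Brownian bridges from $a$
to $b$ stay in $W$ with probability $\det[g(b_j-a_i)]/\prod_ig(b_i-a_i)$. The
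following facts are classical.

\begin{lemma}\label{lem:brownian}
As $a,b\to0$ in $W$, the laws $Q_{a,b}$ converge weakly, and
$\det[g(b_j-a_i)]\sim c_r\Delta(a)\Delta(b)$ for some $c_r>0$.
\end{lemma}

\begin{proof}
The function $\det[e^{a_ib_j}]$ is entire and antisymmetric in $a$ and in $b$. So
it equals $\Delta(a)\Delta(b)$ times an entire function, whose value at the origin
is $\prod_{k<r}1/k!$. This gives the second claim.

Let $\mathsf N$ be a Hermitian Brownian motion. The ordered spectrum of
$\diag(a)+\mathsf N_t$ is a Brownian motion killed on $\partial W$ and
Doob-transformed by $\Delta$ \cite{Dys62,Gra99}. Conditioning it to equal $b$ at
time $1$ gives $Q_{a,b}$. This conditioning does not affect the bridge
$\mathsf H_t=\mathsf N_t-t\mathsf N_1$, which is independent of $\mathsf N_1$. The
conditioned matrix is
\[
 \mathsf H_t+(1-t)\diag(a)+t(\diag(a)+\mathsf N_1),
\]
and the matrix in the last bracket has spectrum $b$. By Weyl's inequality, the
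spectrum of the conditioned matrix stays within $\max\{|a|,|b|\}$ of that of
$\mathsf H_t$. So $Q_{a,b}$ converges to the law of the latter.
\end{proof}

\subsection{The Vandermonde martingale}

Since $X$ is exchangeable, $z\mapsto\bE[\Delta(z+X)]$ is an antisymmetric
polynomial of degree $d$ with leading term $\Delta$. It therefore equals $\Delta$,
and $\Delta(Z_k)$ is a martingale \cite{KOR02}.

Fix $A$ and $\ell$ as in Proposition~\ref{prop:bridge}. Under $\bP_u$, with
$u\in W$, let $\kappa$ be the index of the first block that violates $A$. A block
changes each difference of coordinates by at most $2\theta$. So for both choices
of $A$,
\begin{equation}\label{eq:kill}
 Z_k\in W\ \text{ for }k<\kappa,\qquad\gap(Z_\kappa)\le\ell+4\theta_\kappa .
\end{equation}
We measure the size of the first $k$ blocks by
$Y_k=\sqrt{T_k}+\max_{j\le k}|Z_j-u|$.

\begin{lemma}\label{lem:martingale}
Let $u\in W\cap\Z^r$ and $\max\{1,\ell\}\le L\le\min\{\gap(u),H\}$. Put
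$\nu=\nu(H)$ and $\eps=(\ell+\sqrt L)/L$. Then
\begin{align}
 \bE_u[\Delta(Z_\nu);\nu<\kappa]&=\Delta(u)(1+O(\eps)),\label{eq:mass}\\
 \bE_u[Y_{\nu\wedge\kappa}^\alpha]&\le C_\alpha\,\Delta(u)H^{\alpha-d}
 \qquad\text{for every }\alpha>d.\label{eq:moment}
\end{align}
\end{lemma}

\begin{proof}
\emph{One doubling.} Suppose first that $H\le2L$. By \eqref{eq:spread}, $\nu/L^2$
has exponential tails. The walk is centred and has all moments, so
$\bE_u[Y_k^{2\alpha}]\le C_\alpha k^\alpha$. Splitting according to
$\lfloor\nu/L^2\rfloor$ and using Cauchy--Schwarz, we get
\begin{equation}\label{eq:stage}
 \|Y_\nu\|_\alpha\le C_\alpha L\qquad\text{for all }\alpha\ge1 .
\end{equation}
Let $\theta^*=\max_{k\le\nu}\theta_k$. Wald's identity gives
$\bE_u[(\theta^*)^4]\le\bE_u[\nu]\,\bE[\theta^4]\le CL^2$, so
$\|\theta^*\|_4\le C\sqrt L$.

By \eqref{eq:stage}, optional stopping applies at time $\nu\wedge\kappa$:
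\[
 \Delta(u)=\bE_u[\Delta(Z_\nu);\nu<\kappa]+\bE_u[\Delta(Z_\kappa);\kappa\le\nu].
\]
Every factor of $\Delta(u)$ is at least $L$. On $\{\kappa\le\nu\}$, each factor
has changed by at most $2Y_\nu$. By \eqref{eq:kill}, one of them has become at
most $\ell+4\theta^*$ in absolute value. Hence
\[
 |\Delta(Z_\kappa)|\le\Delta(u)\,\frac{\ell+4\theta^*}{L}
 \Big(1+\frac{2Y_\nu}L\Big)^{d-1}.
\]
By Cauchy--Schwarz, the right-hand side has expectation at most $C\eps\Delta(u)$.
This proves \eqref{eq:mass} when $H\le2L$.

\emph{Iteration.} In general, let $H_j=\min\{2^jL,H\}$, and let $J$ be the first
index with $H_J=H$. Put $\nu_j=\nu(H_j)$ and
$m_j=\bE_u[\Delta(Z_{\nu_j});\nu_j<\kappa]$, so that $m_0=\Delta(u)$. The strong
Markov property and the first step give
\[
 |m_{j+1}-m_j|\le C\,\frac{\ell+\sqrt{H_j}}{H_j}\,m_j\le C\eps\,2^{-j/2}m_j
 \qquad(j<J).
\]
As $\eps\le2$, it follows that $m_j\le C\Delta(u)$ for all $j$. Summing the
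increments then gives \eqref{eq:mass}.

On $\{\nu_j<\kappa\}$ we have $\Delta(Z_{\nu_j})\ge H_j^d$, so
\begin{equation}\label{eq:survive}
 \bP_u[\nu_j<\kappa]\le C\Delta(u)H_j^{-d}.
\end{equation}
Let $Y^{(j)}$ be the size of the part of the walk between $\nu_j$ and
$\nu_{j+1}$. Then
$Y_{\nu\wedge\kappa}\le\sum_{j<J}\mathbf 1_{\{\nu_j<\kappa\}}Y^{(j)}$. By
Minkowski's inequality, \eqref{eq:stage} and \eqref{eq:survive},
\[
 \|Y_{\nu\wedge\kappa}\|_\alpha
 \le C_\alpha\sum_{j<J}H_j\big(\Delta(u)H_j^{-d}\big)^{1/\alpha}
 \le C_\alpha\,\Delta(u)^{1/\alpha}H^{1-d/\alpha},
\]
because $\alpha>d$. This is \eqref{eq:moment}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bridge}}

\subsubsection*{Step 1: endpoints that are already far apart}
For small $\delta>0$, call $(m,w,w')$ \emph{admissible} if
$(1-2\delta)n\le m\le n$ and $w,w'\in W\cap\Z^r$ have norm at most
$2\sqrt{\delta n}$ and gap at least $\delta\sqrt n$. Put $a=w/(\sigma\sqrt m)$ and
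$b=w'/(\sigma\sqrt m)$.

Keep $\delta$ fixed at first, so that $(a,b)$ ranges over a compact subset of
$W^2$. The measure $\bP^m_{w,w'}$ is the product of $r$ measures to which
Corollary~\ref{cor:one} applies. Up to weight $Cne^{-cn^{1/4}}$, no block is
longer than $n^{1/4}$. So under the normalized measure, $\mathbf Z/\sigma$ is
asymptotically a family of independent Brownian bridges from $a$ to $b$.

The event $A$ forces the skeleton to stay in $W$. If no block is longer than
$n^{1/4}$, it holds as soon as the skeleton stays in $W$ with gap larger than
$\ell+2n^{1/4}=o(\sqrt n)$. Brownian bridges almost surely do not touch without
crossing. By \eqref{eq:llt} and the Karlin--McGregor formula, uniformly over
admissible triples,
\[
 \bP^m_{w,w'}[A]\sim(\mu\sigma\sqrt m)^{-r}\det[g(b_j-a_i)],
\]
and the law of $\mathbf Z/\sigma$ given $A$ is within $o(1)$ of $Q_{a,b}$ in the
Prokhorov metric.

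Now let $\delta\to0$, and use Lemma~\ref{lem:brownian} and $r/2+d=r^2/2$. With
$c_*=c_r\mu^{-r}\sigma^{-r^2}$, we obtain
\begin{equation}\label{eq:centre}
 \bP^m_{w,w'}[A]=(1+o(1))\,c_*\,\Delta(w)\Delta(w')\,n^{-r^2/2},\qquad
 \bP^m_{w,w'}[\mathbf Z\in\cdot\mid A]\Rightarrow\sigma\BW,
\end{equation}
uniformly over admissible triples, as $n\to\infty$ and then $\delta\to0$. By a
diagonal argument, \eqref{eq:centre} also holds as $n\to\infty$ if
$\delta=\delta(n)$ tends to $0$ slowly enough. Fix such a sequence, slow enough
that
\[
 H:=\delta\sqrt n\ge2\max\{|u|,|v|\}\ge L .
\]

\subsubsection*{Step 2: getting far apart}
Read the blocks from $(0,u)$ until $\gap(Z_k)\ge H$ or $Y_k>\sqrt{\delta n}$. Call
the sequence obtained the \emph{start}. A start that satisfies $A$ is \emph{good}
if its size is at most $\sqrt{\delta n}$, and \emph{bad} otherwise. Thus the start
is good exactly when $\nu<\kappa$ and $Y_\nu\le\sqrt{\delta n}$, where
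$\nu=\nu(H)$. A bad start forces $Y_{\nu\wedge\kappa}>\sqrt{\delta n}$.

Take $\alpha=4d+2$. By \eqref{eq:survive}, and by \eqref{eq:moment} with Markov's
inequality,
\begin{equation}\label{eq:goodbad}
 \bP_u[\text{good}]\le C\Delta(u)H^{-d},\qquad
 \bP_u[\text{bad}]\le C\Delta(u)H^{-d}\delta^{2d+1}.
\end{equation}
If $Y_\nu>\sqrt{\delta n}\ge|u|$, then $|\Delta(Z_\nu)|\le(4Y_\nu)^d$. By
\eqref{eq:moment}, this event contributes at most
$C\Delta(u)\delta^{(\alpha-d)/2}$ to the left-hand side of \eqref{eq:mass}.
Therefore
\begin{equation}\label{eq:goodmass}
 \bE_u[\Delta(Z_\nu);\text{good}]=\Delta(u)\big(1+O(\eps)+o(1)\big).
\end{equation}

Define the \emph{finish} in the same way, reading the blocks backwards from
$(n,v)$. The reversed walk has the same law, and $A$ is invariant under reversal.
So \eqref{eq:goodbad} and \eqref{eq:goodmass} hold for the finish, with $v$ in
place of $u$.

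\subsubsection*{Step 3: gluing}
A start or finish longer than $n/4$ contains a block longer than $n/8$. Such
sequences have weight at most $Cne^{-cn}$, and we discard them. Every other
sequence is uniquely the concatenation of a start ending at some height $w$, a
centre of length $m\ge n/2$, and a finish beginning at some height $w'$. Its
weight is the product of the three weights. It satisfies $A$ if and only if all
three parts do.

By \eqref{eq:llt}, the centres have total weight at most $Cn^{-r/2}$. By
\eqref{eq:goodbad}, the sequences in $A$ with a bad start or a bad finish
therefore have weight at most
\[
 Cn^{-r/2}\,\Delta(u)\Delta(v)\,H^{-2d}\delta^{2d+1}
 =C\delta\,\Delta(u)\Delta(v)\,n^{-r^2/2},
\]
which is negligible since $\delta\to0$.

If the start and the finish are good, then $(m,w,w')$ is admissible, and both have
duration $o(n)$ and height $o(\sqrt n)$. By \eqref{eq:centre}, summing
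$f(\mathbf Z)$ over the centres that satisfy $A$ gives
\[
 c_*\,\Delta(w)\Delta(w')\,n^{-r^2/2}\big(\mathbb E[f(\sigma\BW)]+o(1)\big),
\]
uniformly in the start and the finish. Summing over good starts and good finishes
with \eqref{eq:goodmass} completes the proof.\qed

\begin{thebibliography}{IOVW20}

\bibitem[CIL10]{CIL10} M.~Campanino, D.~Ioffe and O.~Louidor, \emph{Finite
connections for supercritical Bernoulli bond percolation in 2D}, Markov Process.
Related Fields \textbf{16} (2010).

\bibitem[CIV08]{CIV08} M.~Campanino, D.~Ioffe and Y.~Velenik, \emph{Fluctuation
theory of connectivities for subcritical random cluster models}, Ann. Probab.
\textbf{36} (2008).

\bibitem[DA24]{DA24} L.~D'Alimonte, \emph{Entropic repulsion and scaling limit for
a finite number of non-intersecting subcritical FK interfaces}, Electron. J.
Probab. \textbf{29} (2024), no.~68; arXiv:2307.14767.

\bibitem[DFZ25]{DFZ25} D.~Denisov, W.~FitzGerald and K.~Zhang, \emph{Random walks
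in Weyl chambers}, arXiv:2510.22808.

\bibitem[DGO26]{DGO26} M.~Dober, A.~Glazman and S.~Ott, \emph{Discontinuous
transition in 2D Potts: II. Wetting and Brownian watermelon}, arXiv:2604.21669.

\bibitem[DRT19]{DRT19} H.~Duminil-Copin, A.~Raoufi and V.~Tassion, \emph{Sharp
phase transition for random-cluster and Potts models via decision trees}, Ann. of
Math. \textbf{189} (2019).

\bibitem[DW10]{DW10} D.~Denisov and V.~Wachtel, \emph{Conditional limit theorems
for ordered random walks}, Electron. J. Probab. \textbf{15} (2010).

\bibitem[DW15]{DW15} D.~Denisov and V.~Wachtel, \emph{Random walks in cones}, Ann.
Probab. \textbf{43} (2015).

\bibitem[DuW20]{DuW20} J.~Duraj and V.~Wachtel, \emph{Invariance principles for
random walks in cones}, Stochastic Process. Appl. \textbf{130} (2020).

\bibitem[Dys62]{Dys62} F.~J.~Dyson, \emph{A Brownian-motion model for the
eigenvalues of a random matrix}, J. Math. Phys. \textbf{3} (1962).

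\bibitem[EK08]{EK08} P.~Eichelsbacher and W.~K\"onig, \emph{Ordered random walks},
Electron. J. Probab. \textbf{13} (2008).

\bibitem[Gal72]{Gal72} G.~Gallavotti, \emph{The phase separation line in the
two-dimensional Ising model}, Comm. Math. Phys. \textbf{27} (1972).

\bibitem[GI05]{GI05} L.~Greenberg and D.~Ioffe, \emph{On an invariance principle
for phase separation lines}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{41}
(2005).

\bibitem[Gra99]{Gra99} D.~J.~Grabiner, \emph{Brownian motion in a Weyl chamber,
non-colliding particles, and random matrices}, Ann. Inst. H. Poincar\'e Probab.
Statist. \textbf{35} (1999).

\bibitem[Gri06]{Gri06} G.~Grimmett, \emph{The random-cluster model}, Springer,
2006.

\bibitem[Hig79]{Hig79} Y.~Higuchi, \emph{On some limit theorems related to the
phase separation line in the two-dimensional Ising model}, Z. Wahrsch. Verw.
Gebiete \textbf{50} (1979).

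\bibitem[IOVW20]{IOVW20} D.~Ioffe, S.~Ott, Y.~Velenik and V.~Wachtel,
\emph{Invariance principle for a Potts interface along a wall}, J. Stat. Phys.
\textbf{180} (2020); arXiv:2001.04737.

\bibitem[KM59]{KM59} S.~Karlin and J.~McGregor, \emph{Coincidence probabilities},
Pacific J. Math. \textbf{9} (1959).

\bibitem[KOR02]{KOR02} W.~K\"onig, N.~O'Connell and S.~Roch, \emph{Non-colliding
random walks, tandem queues, and discrete orthogonal polynomial ensembles},
Electron. J. Probab. \textbf{7} (2002).

\bibitem[MT09]{MT09} S.~Meyn and R.~L.~Tweedie, \emph{Markov chains and stochastic
stability}, 2nd ed., Cambridge University Press, 2009.

\bibitem[OV18]{OV18} S.~Ott and Y.~Velenik, \emph{Potts models with a defect
line}, Comm. Math. Phys. \textbf{362} (2018).

\bibitem[OV19]{OV19} S.~Ott and Y.~Velenik, \emph{Asymptotics of even-even
correlations in the Ising model}, Probab. Theory Related Fields \textbf{175}
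(2019).

\end{thebibliography}

\end{document}
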